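\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\HA}{\mathtt{HA}}
\newcommand{\EM}{\mathtt{EM}}
\newcommand{\Nat}{\mathtt{N}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\State}{\mathtt{S}}
\newcommand{\True}{\mathtt{True}}
\newcommand{\False}{\mathtt{False}}
\newcommand{\suc}{\mathtt{suc}}
\newcommand{\ifc}{\mathtt{if}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TC}{\mathcal{T}_{\mathrm{Class}}}
\newcommand{\TL}{\mathcal{T}_{\mathrm{Learn}}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\Vvdash_s}
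\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of Adequacy for Interactive Realizability\\
in Heyting Arithmetic with $\EM_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Adequacy Theorem of Aschieri
and Berardi: the term assigned to a derivation in $\HA+\EM_1$ realizes its
conclusion at every state of knowledge. The realizability relation and the
term assignment are the original ones. We regard simple types as formulas,
so that one closure lemma shows both that closed terms have values and that
the logical rules are sound. Strong normalization and the analysis of
normal forms drop out of the proof, and no result is imported in their
place. The same lemma shows that the learning process terminates.
\end{abstract}

\section{Introduction}

Throughout, $\HA$ is intuitionistic first-order arithmetic, $\T$ is
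G\"odel's system of primitive recursive functionals, and $\EM_1$ is the
excluded middle for formulas $\exists y\,P(\vec x,y)$ with $P$ a predicate
of $\T$.

Aschieri and Berardi \cite{AB} extend Kreisel's modified realizability
\cite{Kreisel} to $\HA+\EM_1$. Their realizers consult a finite state of
knowledge instead of an oracle, and a realizer of an atomic formula either
certifies it or proposes an addition to the state. Their main result, the
Adequacy Theorem, says that the term extracted from a derivation is a
realizer. We reprove it at full strength: for open derivations, at every
state, in the language with oracles and Skolem maps, and for the same
extracted terms.

\medskip
\textit{The original proof.}
The argument of \cite{AB} has two layers. The first shows that closed terms
of atomic type have values. It combines strong normalization, for which the
reader is sent to Berger \cite{Berger}, with a classification of closed
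normal terms. The second is an induction on derivations with sixteen cases.
The existence of values is a real part of the problem, because the theorem
itself implies that every closed term of the arithmetical language equals a
numeral at each state (Remark~\ref{rem-necessary}).

\medskip
\textit{Friedman's translation and monads.}
Later work clarifies the second layer. In \cite{ABF}, interactive
realizability is decomposed into a variant of Friedman's translation and
modified realizability. Birolo \cite{Birolo} proves soundness for an
arbitrary monad, with a different term assignment. Strong normalization and
a normal form property remain among the preliminaries in \cite{Birolo} and
in the account of Aschieri and Zorzi \cite{AZ}.

\medskip
\textit{Uniform realizability.}
The closest recent work is by Berger and Oliva \cite{BO}. They make ``$x$
is a number'' an atomic formula with its own realizers, prove one soundness
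theorem for every interpretation of atomic formulas, and treat learning
realizability as an instance. That soundness theorem concerns tuples of
realizers, in a language without primitive disjunction, and its conclusion
is provability in a target theory. To recover the statement of \cite{AB}
from it, one must still translate the realizers and show that closed terms
have values.

\medskip
\textit{Types as formulas.}
We prove both layers with one lemma. Declare an atomic type to be a
formula, realized by the terms that have a value. Then every simple type is
a formula, and the typing rules are the natural deduction rules for $\wedge$
and $\to$. Moreover, $\forall$ behaves as an implication from $\Nat$, and
$\exists$ as a conjunction with $\Nat$. So abstraction, pairing and
recursion need to be checked only once. Applied to typing derivations, these
checks give values. Applied to arithmetical derivations, they give adequacy.
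What is specific to learning reduces to three one-line facts about finite
sets. We never use a reduction relation, and every citation in this paper is
for credit or comparison only.

The ingredients are known. Realizability of a type is a form of Tait's
computability predicate \cite{Tait}, and the reading of an adequacy lemma as
a normalization proof is explained by Dagand, Rieg and Scherer \cite{DRS}.
The common treatment of connectives and quantifiers is that of Martin-L\"of
\cite{ML}. Our contribution is to use them to merge the two layers of
\cite{AB}.

\medskip
\textit{Plan of the Paper.}
In \S\ref{sec-calculus} we recall the term calculus. In \S\ref{sec-real} we
recall realizability and prove the Adequacy Theorem, and then obtain witness
extraction as a by-product. In \S\ref{sec-conclusion} we review what the
proof uses.

\section{The Term Calculus}\label{sec-calculus}

The definitions in this section come from \cite{AB}. System $\T$ is the
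simply typed $\lambda$-calculus with products over $\Nat$ and $\Bool$, with
constants $0$, $\suc$, $\True$, $\False$, projections $\pi_0,\pi_1$, and,
for each type $T$,
\[
\ifc:\Bool\to T\to T\to T,\qquad R:T\to(\Nat\to T\to T)\to\Nat\to T.
\]
Provable equality is the congruence generated by
\begin{gather*}
(\lambda x.u)a=u[a/x],\qquad \pi_i\langle u_0,u_1\rangle=u_i,\qquad
\ifc\,\True\,u\,v=u,\qquad \ifc\,\False\,u\,v=v,\\
Ruv0=u,\qquad Ruv(\suc\,a)=va(Ruva).
\end{gather*}
The letters $n,m$ stand for numerals. We write
$\langle u_0,u_1,u_2\rangle$ for $\langle u_0,\langle u_1,u_2\rangle\rangle$,
and $p_0,p_1,p_2$ for the corresponding projections. The terms $\neg_\Bool$
and $\Rightarrow_\Bool$ compute boolean negation and implication. A
\emph{predicate} is a closed normal term $P:\Nat^{k+1}\to\Bool$ of $\T$.

\begin{defi}[States]\label{def-states}
An \emph{atom} is a triple $\langle P,\vec n,m\rangle$ such that $P\vec nm$
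is true in the set-theoretic interpretation of $\T$. A \emph{state} is a
finite set $S$ of atoms containing, for each $(P,\vec n)$, at most one atom
$\langle P,\vec n,m\rangle$. If there is one, $m$ is the \emph{witness} of
$S$ for $(P,\vec n)$. The \emph{consistent union} $S_1\U S_2$ is obtained by
adding to $S_1$ those $\langle P,\vec n,m\rangle\in S_2$ such that $S_1$ has
no witness for $(P,\vec n)$.
\end{defi}

Extend $\T$ by an atomic type $\State$ and a constant $s:\State$ for each
state. We identify a state with its constant. The \emph{values} are the
numerals, $\True$, $\False$ and the states.

\begin{defi}[The systems $\TC$ and $\TL$]
Both systems add to this calculus a constant
$\Cup:\State\to\State\to\State$, written infix.
\begin{enumerate}[(1)]
\item $\TC$ also has, for each predicate $P$, the constants
\[
X_P:\Nat^k\to\Bool,\qquad \Phi_P:\Nat^k\to\Nat,\qquad
\Add_P:\Nat^{k+1}\to\State.
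\]
\item $\TL$ has instead constants $\chi_P,\varphi_P,\add_P$, which take a
state as an additional first argument. Its equations are those of $\T$, the
equations $s_1\Cup s_2=s_1\U s_2$, and the following. If $s$ has witness
$m'$ for $(P,\vec n)$, then
\[
\chi_Ps\vec n=\True,\qquad \varphi_Ps\vec n=m',\qquad
\add_Ps\vec nm=\emptyset.
\]
If it has none, then
\[
\chi_Ps\vec n=\False,\quad \varphi_Ps\vec n=0,\quad
\add_Ps\vec nm=
\begin{cases}
\{\langle P,\vec n,m\rangle\}&\text{if $P\vec nm$ is true,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\item For $t\in\TC$, the \emph{approximation} $t[s]\in\TL$ has
$\chi_Ps,\varphi_Ps,\add_Ps$ in place of $X_P,\Phi_P,\Add_P$.
\end{enumerate}
\end{defi}

A term of $\TC$ has \emph{state $\emptyset$} if it contains no state
constant other than $\emptyset$. We call a closed term of state $\emptyset$
a \emph{program}. Every type contains a program, built from $0$, $\False$
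and $\emptyset$ by pairing and vacuous abstraction. We write $d$ for this
dummy.

Fix a state $s$. For closed terms of $\TC$, put
\[
t\approx u\quad\text{iff}\quad t[s]=u[s]\text{ is provable in }\TL.
\]
Since approximation commutes with substitution, $\approx$ is a congruence
containing the equations of $\T$. Call $0$, $\suc$, $\True$, $\False$,
$\emptyset$, $\Cup$, $X_P$, $\Phi_P$, $\Add_P$ the \emph{first-order
constants}. By the equations above,
\begin{equation}\label{eq-const}
\text{a first-order constant, fully applied to values, is $\approx$ to a
value.}\tag{$*$}
\end{equation}

As in \cite{AB}, we use the set-theoretic model of $\TL$. An atomic type
denotes the set of its values, $\times$ and $\to$ denote cartesian products
and full function spaces, and each constant denotes the function described
by its equations. Provably equal terms have the same denotation, and a value
denotes itself. For closed $t\in\TC$ let $\sem t$ be the denotation of
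$t[s]$, and call $t:\Bool$ \emph{true} if $\sem t=\True$.

\begin{lem}\label{lem-states}
For closed terms of $\TC$ of the appropriate types:
\begin{enumerate}[\em(1)]
\item if $\sem{u\Cup v}=\emptyset$, then $\sem u=\sem v=\emptyset$;
\item if $\sem{\Add_P\vec ab}=\emptyset$, then
$P\vec ab\Rightarrow_\Bool X_P\vec a$ is true;
\item $X_P\vec a\Rightarrow_\Bool P\vec a(\Phi_P\vec a)$ is true.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $S_1\subseteq S_1\U S_2$ and $\emptyset\U S_2=S_2$.
(2) If $P\vec ab$ is true and $X_P\vec a$ is false, $\Add_P\vec ab$ denotes
a singleton.
(3) If $X_P\vec a$ is true, $\langle P,\sem{\vec a},\sem{\Phi_P\vec a}\rangle$
belongs to $s$, so it is an atom.
\end{proof}

\section{Interactive Realizability and its Adequacy}\label{sec-real}

The \emph{terms} and \emph{atomic formulas} of $\HA+\EM_1$ are the terms of
$\TC$ of type $\Nat$ and $\Bool$, respectively, that have state $\emptyset$
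and free variables of type $\Nat$ only. Formulas are built with
$\wedge,\vee,\to,\forall,\exists$, and $\bot$ is $\False$. We use $Q$ for
atomic formulas and $\alpha,\beta$ for number variables.

\begin{defi}[Types for realizers]
\begin{align*}
|Q|&=\State, & |A\wedge B|&=|A|\times|B|, &
|\exists\alpha A|&=\Nat\times|A|,\\
|A\vee B|&=\Bool\times(|A|\times|B|), & |A\to B|&=|A|\to|B|, &
|\forall\alpha A|&=\Nat\to|A|.
\end{align*}
\end{defi}

\begin{defi}[Realizability]\label{def-real}
For a closed formula $A$ and a program $t:|A|$:
\begin{enumerate}[(1)]
\item $t\re Q$ iff $t\approx\emptyset$ implies $Q\approx\True$;
\item $t\re A\wedge B$ iff $\pi_0t\re A$ and $\pi_1t\re B$;
\item $t\re A\vee B$ iff either $p_0t\approx\True$ and $p_1t\re A$, or
$p_0t\approx\False$ and $p_2t\re B$;
\item $t\re A\to B$ iff $tu\re B$ for every $u\re A$;
\item $t\re\forall\alpha A$ iff $tn\re A[n/\alpha]$ for every numeral $n$;
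\item $t\re\exists\alpha A$ iff $\pi_0t\approx n$ and
$\pi_1t\re A[n/\alpha]$ for some numeral $n$.
\end{enumerate}
We write $t\Vvdash A$ if $t\re A$ for every state $s$.
\end{defi}

This is the relation of \cite{AB}. There the same six clauses are written
for $t[s]$ and $A[s]$; we have moved $[s]$ into the symbol $\approx$. We now
add one clause, which leaves the realizers of arithmetical formulas
unchanged.

\begin{defi}[Types as formulas]\label{def-types}
Admit each $\iota\in\{\Nat,\Bool,\State\}$ as a new prime formula, with
$|\iota|=\iota$ and
\begin{enumerate}[(1)]
\setcounter{enumi}{6}
\item $t\re\iota$ iff $t\approx v$ for some value $v$.
\end{enumerate}
Reading $\times$ as $\wedge$, every type $T$ is a formula, with $|T|=T$.

The notation $\Pi x{:}A.B$ stands either for $A\to B$, with $x:|A|$ not free
in $B$, or for $\forall xB$, with $A=\Nat$. In the same way
$\Sigma x{:}A.B$ stands for $A\wedge B$ or for $\exists xB$.
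\end{defi}

\begin{lem}[Closure]\label{lem-closure}
The following hold for programs and closed formulas of the extended
language.
\begin{itemize}
\item[$(\approx)$] If $t\re A[a/\alpha]$, $t\approx t'$ and $a\approx a'$,
then $t'\re A[a'/\alpha]$.
\item[$(\Pi)$] $t\re\Pi x{:}A.B$ iff $ta\re B[a/x]$ for every $a\re A$.
\item[$(\Sigma)$] $t\re\Sigma x{:}A.B$ iff $\pi_0t\re A$ and
$\pi_1t\re B[\pi_0t/x]$.
\item[$(\lambda)$] If $u[a/x]\re B[a/x]$ for every $a\re A$, then
$\lambda x.u\re\Pi x{:}A.B$.
\item[$(\mathrm{pair})$] If $a\re A$ and $b\re B[a/x]$, then
$\langle a,b\rangle\re\Sigma x{:}A.B$.
\item[$(R)$] If $u\re A(0)$ and
$v\re\forall\alpha\,(A(\alpha)\to A(\suc\,\alpha))$, then
$Ruv\re\forall\alpha A(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
The clauses inspect terms only through the congruence $\approx$, so
$(\approx)$ follows by induction on the number of logical symbols in $A$.
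For $\to$ and $\wedge$, $(\Pi)$ and $(\Sigma)$ are the definition. For the
quantifiers, $a\re\Nat$ means that $a\approx n$ for some $n$, and
$(\approx)$ lets us exchange $a$ and $n$. Now $(\lambda)$ and
$(\mathrm{pair})$ follow from $(\approx)$, since
$(\lambda x.u)a\approx u[a/x]$, $\pi_0\langle a,b\rangle\approx a$ and
$\pi_1\langle a,b\rangle\approx b$. Finally, $Ruv0\approx u$ and
$Ruv(\suc\,n)\approx vn(Ruvn)$ give $Ruvn\re A(n)$ by induction on $n$.
\end{proof}

The first use of the Closure Lemma takes the place of normalization.

\begin{lem}[Values]\label{lem-values}
Every program realizes its type.
\end{lem}

\begin{proof}
We show by induction on a term $t:T$ of state $\emptyset$ that $t$ realizes
$T$ once its free variables are replaced by realizers of their types.
Variables, applications and projections are covered by the definition,
abstractions by $(\lambda)$, and pairs by $(\mathrm{pair})$. The recursor is
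covered by $(R)$ with $A=T$, since by $(\Pi)$ the formulas $\Nat\to V$ and
$\forall\alpha V$ have the same realizers for any type $V$. The conditional
is covered by $(\approx)$: if $b\re\Bool$, then $\ifc\,b\,u\,v$ is $\approx$
to $u$ or to $v$. The first-order constants are covered by \eqref{eq-const}.
\end{proof}

Thus a program $t$ of atomic type is $\approx$ to a value, and that value
can only be $\sem t$. So $t\approx v$ iff $\sem t=v$, and the atomic clause
becomes
\begin{equation}\label{eq-at}
t\re Q\quad\text{iff}\quad \sem t=\emptyset\text{ implies that $Q$ is true.}
\tag{At}
\end{equation}

\begin{rem}\label{rem-T}
In \cite{AB}, the truth or falsity of $P\vec nm$ in the definitions of atom
and of $\add_P$ is expressed by provable equality in $\T$. This agrees with
our wording. Indeed, the two proofs above, restricted to the types, terms
and equality of $\T$, do not mention states. They show that $P\vec nm$ is
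provably equal in $\T$ to a boolean, which must be its denotation.
\end{rem}

\begin{prop}[The realizer of $\EM_1$]\label{prop-em}
Let
\[
E_P=\lambda\vec\alpha.\,\langle X_P\vec\alpha,\
\langle\Phi_P\vec\alpha,\emptyset\rangle,\
\lambda\beta.\Add_P\vec\alpha\beta\rangle.
\]
Then $E_P\re\forall\vec\alpha\,(\exists\beta\,P\vec\alpha\beta\vee
\forall\beta\,\neg_\Bool P\vec\alpha\beta)$.
\end{prop}

\begin{proof}
Fix $\vec n$. If $X_P\vec n\approx\True$, then
$\emptyset\re P\vec n(\Phi_P\vec n)$ by Lemma~\ref{lem-states}(3) and
\eqref{eq-at}. As $\Phi_P\vec n\re\Nat$, the second component realizes the
left disjunct by $(\mathrm{pair})$. Otherwise $X_P\vec n\approx\False$. Then
$\Add_P\vec nb\re\neg_\Bool P\vec nb$ for every $b\re\Nat$, by
Lemma~\ref{lem-states}(2) and \eqref{eq-at}, so the third component realizes
the right disjunct by $(\lambda)$. In both cases we conclude by $(\approx)$.
\end{proof}

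\begin{defi}[Term assignment for $\HA+\EM_1$ \cite{AB}]\label{def-rules}
An assumption $A$ is labelled by a variable $x:|A|$ and written
$x\vdash A$. The rules are:
\begin{gather*}
\frac{u\vdash A\quad v\vdash B}{\langle u,v\rangle\vdash A\wedge B}\qquad
\frac{u\vdash A_0\wedge A_1}{\pi_iu\vdash A_i}\qquad
\frac{w\vdash B}{\lambda x.w\vdash A\to B}\qquad
\frac{u\vdash A\to B\quad v\vdash A}{uv\vdash B}\\[1.5ex]
\frac{u\vdash A}{\langle\True,u,d\rangle\vdash A\vee B}\qquad
\frac{u\vdash B}{\langle\False,d,u\rangle\vdash A\vee B}\\[1.5ex]
\frac{u\vdash A\vee B\quad w_1\vdash C\quad w_2\vdash C}
{\ifc\,(p_0u)\,((\lambda x.w_1)(p_1u))\,((\lambda y.w_2)(p_2u))\vdash C}
\\[1.5ex]
\frac{w\vdash A}{\lambda\alpha.w\vdash\forall\alpha A}\qquad
\frac{u\vdash\forall\alpha A}{ut\vdash A[t/\alpha]}\qquad
\frac{u\vdash A[t/\alpha]}{\langle t,u\rangle\vdash\exists\alpha A}\qquad
\frac{u\vdash\exists\alpha A\quad w\vdash C}
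{(\lambda\alpha\lambda x.w)(\pi_0u)(\pi_1u)\vdash C}\\[1.5ex]
\frac{u\vdash A(0)\quad
v\vdash\forall\alpha\,(A(\alpha)\to A(\suc\,\alpha))}
{\lambda\alpha.Ruv\alpha\vdash\forall\alpha A(\alpha)}\qquad
\frac{u_1\vdash Q_1\ \cdots\ u_k\vdash Q_k}{u_1\Cup\dots\Cup u_k\vdash Q}
\end{gather*}
Here $x$ and $y$ label discharged assumptions $A$ and $B$. In $\forall$I,
$\alpha$ is not free in any open assumption. In $\exists$E, it is not free
in $C$, nor in any open assumption of the right premise other than $x$.

The last rule stands for the \emph{Post rules}: the laws of equality and
order, the equations of $\T$, and tautological consequence. We allow $k=0$,
with term $\emptyset$. All we use about these rules is that their closed
instances preserve truth in the model. (They include ex falso for atomic
conclusions, from which the general form is derivable.) The remaining axioms
are
\begin{gather*}
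E_P\vdash\forall\vec\alpha\,(\exists\beta\,P\vec\alpha\beta\vee
\forall\beta\,\neg_\Bool P\vec\alpha\beta),\\
\Add_P\vec t\,t\vdash P\vec t\,t\Rightarrow_\Bool X_P\vec t,\qquad
\emptyset\vdash X_P\vec t\Rightarrow_\Bool P\vec t\,(\Phi_P\vec t\,).
\end{gather*}
The term at the root of a derivation $\D$ is denoted by $\D^*$.
\end{defi}

The second use of the Closure Lemma is the main theorem.

\begin{thm}[Adequacy Theorem]\label{thm-adequacy}
Let $\D$ derive $A$ in $\HA+\EM_1$ from the open assumptions
$x_1\vdash A_1,\dots,x_l\vdash A_l$, with free number variables
$\vec\alpha$. For every state $s$, all numerals $\vec n$ and all
$t_i\re A_i[\vec n/\vec\alpha]$,
\[
\D^*[t_1/x_1,\dots,t_l/x_l,\vec n/\vec\alpha]\re A[\vec n/\vec\alpha].
\]
\end{thm}

\begin{proof}
Let $\sigma$ range over substitutions of programs for all variables. We show
by induction on $\D$ that $\D^*\sigma\re A\sigma$ whenever
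$x_i\sigma\re A_i\sigma$ for every open assumption. We use the notation of
Definition~\ref{def-rules} for the last rule and leave $\sigma$ implicit.

\begin{enumerate}[(1)]
\item \emph{Assumptions, $\wedge$, $\to$, $\forall$, $\exists$ and
induction.} An assumption is realized by hypothesis. The induction
hypothesis for a premise still applies if we change $\sigma$ at an
eigenvariable to any realizer of $\Nat$, and then at a discharged label to
any realizer of its formula: by the side conditions, the other assumptions
are unaffected. Also, the term $t$ of $\forall$E and $\exists$I realizes
$\Nat$, by Lemma~\ref{lem-values}. So these rules are instances of
Lemma~\ref{lem-closure}:
\[
\begin{array}{c|c|c|c|c}
{\to}\mathrm I,\ \forall\mathrm I&{\to}\mathrm E,\ \forall\mathrm E&
{\wedge}\mathrm I,\ \exists\mathrm I&{\wedge}\mathrm E&\text{induction}\\
\hline
(\lambda)&(\Pi)&(\mathrm{pair})&(\Sigma)&(R),(\Pi),(\lambda)
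\end{array}
\]
For $\exists$E, two uses of $(\lambda)$ give
$\lambda\alpha\lambda x.w\re\forall\alpha\,(A\to C)$. By $(\Sigma)$ and
$(\Pi)$, applying this term to $\pi_0u$ and $\pi_1u$ yields a realizer of
$C$.

\item \emph{Disjunction.} The introductions follow from $(\approx)$ by
computing the projections. In the elimination, $(\lambda)$ gives
$\lambda x.w_1\re A\to C$. If $p_0u\approx\True$ and $p_1u\re A$, the
conditional is $\approx$ to $(\lambda x.w_1)(p_1u)$, which realizes $C$. The
other alternative is symmetric.

\item \emph{Post rules and axioms.} We use \eqref{eq-at}. If
$\sem{u_1\Cup\dots\Cup u_k}=\emptyset$, then each $\sem{u_i}=\emptyset$ by
Lemma~\ref{lem-states}(1). So each $Q_i$ is true, and hence so is $Q$. The
three remaining axioms are Proposition~\ref{prop-em} and
Lemma~\ref{lem-states}(2),(3).\qedhere
\end{enumerate}
\end{proof}

\begin{cor}
Every closed theorem $A$ of $\HA+\EM_1$ has a program $t\Vvdash A$.
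\end{cor}

\begin{proof}
Replace any free number variables of $\D^*$ by $0$. The result does not
depend on $s$.
\end{proof}

\begin{rem}\label{rem-necessary}
For any program $t:\Nat$ we can derive
$\langle t,\emptyset\rangle\vdash\exists\alpha\,\True$, and adequacy for this
derivation says that $t\approx n$ for some $n$. So every proof of
Theorem~\ref{thm-adequacy} establishes Lemma~\ref{lem-values} at type $\Nat$.
\end{rem}

\textit{A by-product.}
The proof of adequacy is complete. In \cite{AB}, strong normalization is
used a second time, to show by comparing reduction trees that learning
terminates; the result is a form of Avigad's fixed point theorem
\cite{Avigad}. Lemma~\ref{lem-values} covers this use too, if we change the
congruence. Interpreting terms by their limits along chains of states is an
idea found in Berardi \cite{Berardi} and in Aschieri's constructive analysis
of learning \cite{Aschieri}.

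\begin{prop}[Stability and fixed points]\label{prop-fix}\hfill
\begin{enumerate}[\em(1)]
\item Let $s_0\subseteq s_1\subseteq\cdots$ be states. Call a state
\emph{fresh} if it has witnesses only for pairs $(P,\vec n)$ for which no
$s_i$ has one. For every program $t$ of atomic type there is a value $v$
with $t[s_i]=v$ for all large $i$. If $t:\State$, then $v$ is fresh.
\item Let $t:\State$ be a program and $s_0$ a state. Define
$s_{i+1}=s_i\U v_i$, where $v_i$ is the value of $t[s_i]$. Then
$v_i=\emptyset$ for all large $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Lemmas~\ref{lem-closure} and~\ref{lem-values} use only three facts:
$\approx$ is a congruence containing the equations of $\T$; the values of
$\Nat$ and $\Bool$ are the numerals and the booleans; and \eqref{eq-const}.
Now let $t\approx u$ mean that $t[s_i]=u[s_i]$ for all large $i$, and count
only fresh states as values of type $\State$. Only \eqref{eq-const} needs
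checking. The empty state is fresh, and $\U$ preserves freshness. If some
$s_i$ has witness $m'$ for $(P,\vec n)$, so do all later ones, and
$X_P\vec n$, $\Phi_P\vec n$, $\Add_P\vec nm$ are $\approx$ to $\True$, $m'$,
$\emptyset$. Otherwise they are $\approx$ to $\False$, $0$, and either
$\emptyset$ or the fresh state $\{\langle P,\vec n,m\rangle\}$.

(2) By (1), $v_i$ is fresh for large $i$. Then $s_i\U v_i$ discards none of
its atoms, so $v_i\subseteq s_{i+1}$. A fresh subset of $s_{i+1}$ is empty.
\end{proof}

\begin{exa}[$\Pi^0_2$ formulas]
We recover the extraction procedure of \cite{AB}. Let
$t\Vvdash\forall\alpha\exists\beta\,P\alpha\beta$, with $P$ a predicate of
$\T$. Given $n$, Proposition~\ref{prop-fix}(2) provides $s$ with
$(\pi_1(tn))[s]=\emptyset$. The value $m$ of $(\pi_0(tn))[s]$ then satisfies
$Pnm$. This is effective: the equations of $\TL$ are decidable by
Remark~\ref{rem-T}, so values can be found by enumerating equational proofs.
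\end{exa}

\section{Conclusion and further work}\label{sec-conclusion}

The Adequacy Theorem rests on the Closure Lemma, used once for terms and
once for derivations, and on the three facts of Lemma~\ref{lem-states}. An
induction on derivations remains, since $\D^*$ is defined by recursion on
$\D$, but there is no longer a separate normalization argument beneath it.
We do not obtain strong normalization of $\TL$, which is of independent
interest. Neither adequacy nor witness extraction needs it.

The Closure Lemma uses nothing about the clause for atomic formulas except
its invariance under $\approx$. It would therefore be natural to try the
same arrangement for full Peano Arithmetic with Skolem axioms \cite{AZ},
where the atomic clause is more demanding and quantifiers range over all
finite types. We have not carried this out.

\begin{thebibliography}{99}

\bibitem{Aschieri} F.~Aschieri, \emph{Learning, Realizability and Games in
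Classical Arithmetic}, Ph.D. thesis, arXiv:1012.4992.

\bibitem{AB} F.~Aschieri, S.~Berardi, \emph{Interactive Learning-Based
Realizability for Heyting Arithmetic with $\EM_1$}, Logical Methods in
Computer Science 6 (3:19), 1--22 (2010).

\bibitem{ABF} F.~Aschieri, S.~Berardi, \emph{A New Use of Friedman's
Translation: Interactive Realizability}, in U.~Berger et al. (eds.), Logic,
Construction, Computation, Ontos (2012).

\bibitem{AZ} F.~Aschieri, M.~Zorzi, \emph{Interactive Realizability and the
Elimination of Skolem Functions in Peano Arithmetic}, arXiv:1210.3114
(2012).

\bibitem{Avigad} J.~Avigad, \emph{Update Procedures and the 1-Consistency of
Arithmetic}, Mathematical Logic Quarterly 48(1), 3--13 (2002).

\bibitem{Berardi} S.~Berardi, \emph{Classical Logic as Limit Completion},
Mathematical Structures in Computer Science 15(1), 167--200 (2005).

\bibitem{Berger} U.~Berger, \emph{Continuous Semantics for Strong
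Normalization}, Lecture Notes in Computer Science 3526, 23--34 (2005).

\bibitem{BO} U.~Berger, P.~Oliva, \emph{Uniform Realizability
Interpretations}, arXiv:2603.04009 (2026).

\bibitem{Birolo} G.~Birolo, \emph{A Monadic Framework for Interactive
Realizability}, arXiv:1310.3971 (2013).

\bibitem{DRS} P.-\'E.~Dagand, L.~Rieg, G.~Scherer, \emph{Dependent Pearl:
Normalization by Realizability}, arXiv:1908.09123 (2019).

\bibitem{Kreisel} G.~Kreisel, \emph{Interpretation of Analysis by Means of
Constructive Functionals of Finite Types}, in A.~Heyting (ed.),
Constructivity in Mathematics, North-Holland, 101--128 (1959).

\bibitem{ML} P.~Martin-L\"of, \emph{Intuitionistic Type Theory}, Bibliopolis
(1984).

\bibitem{Tait} W.~W.~Tait, \emph{Intensional Interpretations of Functionals
of Finite Type I}, Journal of Symbolic Logic 32(2), 198--212 (1967).

\end{thebibliography}
\end{document}
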